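\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\im}{{\rm i}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Embedded eigenvalues and the asymptotic stability of solitons of the Benjamin, Bona and Mahony equation with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the generalized Benjamin--Bona--Mahony (gBBM) equation with a general nonlinearity $f$. If $f$ is convex on the range of a soliton of speed $c>1$, we prove that the linearized operator has no nonzero embedded eigenvalues, which is the Pego--Weinstein conjecture for gBBM in the convex case. We deduce that every solution staying close to the soliton converges to the soliton family in $H^1$, outside any cone wider than the cone $-t/8\le x\le t$ of linear waves, and that the remainder obeys a Kato smoothing bound. Stable, critical and unstable speeds are all covered. This extends and sharpens a recent theorem of Cuccagna, Del Santo and Maeda on pure powers.

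We also show that no such theorem holds for all $f$. For smooth $f$ and a soliton satisfying the slope condition, the integrated local decay of the remainder is equivalent to the absence of nonzero embedded eigenvalues. For $f(u)=18u^5-15u^9$, infinitely many orbitally stable solitons have such eigenvalues.
\end{abstract}

\section{Introduction}

This paper is about the gBBM equation \cite{BBM}
\begin{equation}\label{eq:BBM}
(1-\partial_x^2)\partial_tu+\partial_x(u+f(u))=0,\qquad x\in\R,
\end{equation}
where
\begin{equation}\label{eq:f}
f\in C^1(\R),\quad f(0)=f'(0)=0,\quad f'\text{ is locally H\"older of exponent }\alpha\in(0,1].
\end{equation}
Set $\Lambda=1-\partial_x^2$ and $J=\partial_x\Lambda^{-1}$. Then \eqref{eq:BBM} is the ordinary differential equation $\partial_tu=-J(u+f(u))$ in $H^1(\R)$. It conserves
\[
E(u)=\int_\R\Big(\frac{u^2}2+F(u)\Big)dx,\qquad M(u)=\frac12\|u\|_{H^1}^2,\qquad\text{where }F(s)=\int_0^sf,
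\]
so that all solutions are global.

We call a speed $c>1$ \emph{admissible} if
\begin{equation}\label{eq:Q}
-cQ_c''+(c-1)Q_c-f(Q_c)=0
\end{equation}
has a positive solution in $H^1$. We take it even, and then $Q_c'>0$ on $(-\infty,0)$, see \cite{BL}. The function $Q_c(x-ct)$ is a soliton of \eqref{eq:BBM}. We write $m(c)=M(Q_c)$ and introduce the linearized operator, on $L^2$ with domain $H^1$,
\[
\cL_c=JL_c,\qquad L_c=-c\partial_x^2+c-1-f'(Q_c).
\]
The following is classical, see Weinstein \cite{W}, Grillakis et al.\ \cite{GSS} and Souganidis and Strauss \cite{SS}. The linear dependence on the data comes from comparing $u$ with the soliton having the same $M$.

\begin{theorem}[Orbital Stability]\label{thm:orb}
Let $c_0$ be admissible and $m'(c_0)>0$. Then $\la L_{c_0}h,h\ra>0$ for all $h\in H^1$ orthogonal to $\Lambda Q_{c_0}$ and not proportional to $Q'_{c_0}$. Moreover, for $u(0)$ close to $Q_{c_0}$,
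\[
\sup_{t\ge0}\inf_{y\in\R}\|u(t)-Q_{c_0}(\cdot-y)\|_{H^1}\le C\|u(0)-Q_{c_0}\|_{H^1}.
\]
\end{theorem}

The essential spectrum of $\cL_c$ is $\im\R$. Pego and Weinstein \cite{PW} conjectured that it contains no nonzero eigenvalue. This was proved by Martel \cite{Ma} for $f(u)=u^2$, and recently by Cuccagna, Del Santo and Maeda \cite{CDM} for all pure powers. The proof in \cite{CDM} uses the explicit soliton to reduce the problem to a Fuchsian equation. Our first result needs no formula for $Q_c$.

\begin{theorem}[Absence of nonzero embedded eigenvalues]\label{thm:noemb}
Let $f\in C^1$ with $f(0)=f'(0)=0$, and let $c$ be admissible. If $f$ is convex on $[0,Q_c(0)]$, then $\cL_c$ has no eigenvalue in $\im\R\setminus\{0\}$.
\end{theorem}

Bona and Soyeur \cite{BS} conjectured that stable solitary waves are asymptotically stable. For $f(u)=u^2$ this is due to Miller and Weinstein \cite{MW} in weighted spaces, and to El Dika \cite{ED} and Mizumachi \cite{Mi} in $H^1$, the exceptional speeds being removed in \cite{Ma}. To our knowledge, the best result for other nonlinearities is \cite[Theorem 1.3]{CDM}. It treats $f(u)=|u|^{p-1}u$ and $f(u)=|u|^p$ at the speeds with $m'(c_0)>0$. It states that the speed converges and that, for any $a,\varepsilon>0$ and data close enough to $Q_{c_0}$, the remainder $v$ satisfies
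\begin{equation}\label{eq:CDM}
\int_0^\infty\|e^{-a|x|}v(t)\|_{H^1}^2dt<\varepsilon,\qquad \lim_{t\to+\infty}\|e^{-a|x|}v(t)\|_{L^2}=0.
\end{equation}
Our main result is the following, where
\[
\Omega_\beta(t)=\{x<-(\tfrac18+\beta)t\}\cup\{x>(1+\beta)t\}.
\]

\begin{theorem}[Asymptotic Stability]\label{thm:main}
Assume \eqref{eq:f}. Let $c_0$ be admissible and suppose that one of the following holds:
\begin{description}
\item[a] $f$ is convex on $[0,Q_{c_0}(0)]$;
\item[b] $m'(c_0)\neq0$ and $\cL_{c_0}$ has no eigenvalue in $\im\R\setminus\{0\}$.
\end{description}
Then for any $\beta>0$ there are $\epsilon_0,C>0$ such that, if $u$ solves \eqref{eq:BBM} and
\begin{equation}\label{eq:close}
\epsilon:=\sup_{t\ge0}\inf_{y\in\R}\|u(t)-Q_{c_0}(\cdot-y)\|_{H^1}\le\epsilon_0,
\end{equation}
there exist $c,D\in C^1([0,\infty),\R)$ for which $v(t)=u(t,\cdot+D(t))-Q_{c(t)}$ satisfies
\begin{align}
&|c(t)-c_0|+\|v(t)\|_{H^1}\le C\epsilon\quad\text{for all }t\ge0,\label{eq:as1}\\
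&\sup_{y\in\R}\int_0^\infty\|v(t)\|^2_{H^1(y,y+1)}dt\le C\epsilon^2,\label{eq:as2}\\
&\lim_{t\to+\infty}\|u(t)-Q_{c(t)}(\cdot-D(t))\|_{H^1(\Omega_\beta(t))}=0.\label{eq:as3}
\end{align}
If $m$ is not constant on any interval near $c_0$, then $c(t)$ and $\dot D(t)$ have a common limit as $t\to+\infty$. If $m'(c_0)>0$, all this holds for every $u(0)$ close to $Q_{c_0}$, with $\epsilon\le C\|u(0)-Q_{c_0}\|_{H^1}$.
\end{theorem}

Pure powers satisfy \textbf{a} for all $p>1$ and $c_0>1$, and for them $m$ is analytic and nonconstant. Since \eqref{eq:as2}--\eqref{eq:as3} imply \eqref{eq:CDM}, Theorem \ref{thm:main} contains the theorem of \cite{CDM}. For pure powers it adds the critical and unstable speeds, under condition \eqref{eq:close}, as Martel and Merle \cite{MM} did for gKdV. It also replaces local convergence in $L^2$ by convergence in $H^1(\Omega_\beta(t))$. The interval $[-1/8,1]$ is exactly the range of the linear group velocities. Kwak and Mu\~noz \cite{KM} proved the decay of small solutions in $\Omega_\beta(t)$ and asked for an extension to perturbations of solitons, which \eqref{eq:as3} provides.

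For gKdV, the theorem of \cite{MM} holds whenever $sf(s)>2F(s)$ on the range of the soliton. One may hope that for gBBM this condition, or none at all, would suffice. The next two theorems show that this is false.

\begin{theorem}[Existence of embedded eigenvalues]\label{thm:emb}
Let $f(u)=18u^5-15u^9$. Every $c\in(1,4)$ is admissible and $sf(s)>2F(s)$ on $(0,Q_c(0)]$. There is a sequence $c_n\to4$ such that $m'(c_n)>0$ and $\cL_{c_n}$ has an eigenvalue in $\im\R\setminus\{0\}$.
\end{theorem}

\begin{theorem}[Necessity of the spectral condition]\label{thm:nec}
Assume \eqref{eq:f} with $\alpha=1$. Let $c_0$ be admissible with $m'(c_0)>0$, and suppose that $\cL_{c_0}$ has an eigenvalue in $\im\R\setminus\{0\}$. Then there are $a,\varepsilon_0>0$ and data $u(0)$ arbitrarily close to $Q_{c_0}$ in $H^1$ such that
\[
\int_0^\infty\big\|e^{-a|x|}\big(u(t,\cdot+\tilde D(t))-Q_{\tilde c(t)}\big)\big\|_{L^2}^2dt\ge\varepsilon_0
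\]
for all continuous functions $\tilde c,\tilde D$ with $|\tilde c-c_0|\le\varepsilon_0$.
\end{theorem}

Thus, when $\alpha=1$ and $m'(c_0)>0$, the conclusion \eqref{eq:CDM} holds if and only if there are no nonzero embedded eigenvalues. We do not know whether the convergence \eqref{eq:as3} alone survives at the solitons of Theorem \ref{thm:emb}.

Theorem \ref{thm:noemb} is proved for the dual variable of Martel \cite{Ma}, which also appears in \cite{CDM} and, for the good Boussinesq equation, in \cite{BCDM}. A maximum principle for a Wronskian shows that an embedded eigenvalue would have negative Krein signature. As in the usual index theory \cite{LZ}, this is impossible because $L_c$ has a single negative eigenvalue.

Theorem \ref{thm:main} follows the idea of Cuccagna and Maeda \cite{CM,CDM} of closing a virial inequality by Kato smoothing. Our virial functional is the one of \cite{ED,KM,Mi}. The difference is that we use weights which grow away from the soliton. The smoothing estimate can then be obtained by compactness, in the manner of Agmon \cite{Ag}. It needs neither spectral projections nor semigroup decay, and this is why the sign of $m'(c_0)$ is irrelevant.

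\section{Notation}

\begin{enumerate}
\item Dots and primes denote derivatives in $t$ and $x$, and $\la g,h\ra=\int_\R g\bar h\,dx$. We write $o_\epsilon(1)$ for a quantity tending to $0$ with $\epsilon$.

\item For an admissible $c$ we set
\[
\gamma=1-\frac1c,\qquad\rho=\frac{1+f'(Q_c)}c,\qquad H=\frac1cL_c=-\partial_x^2+1-\rho .
\]
We also set $S_c=\partial_cQ_c$. When $c_0$ is fixed, $Q,S,L,\cL$ stand for $Q_{c_0},S_{c_0},L_{c_0},\cL_{c_0}$.

\item We fix $\kappa>0$ with $4\kappa<\alpha\sqrt{1-1/c_0}$ and define
\begin{gather*}
\|h\|_0=\|e^{-\kappa|x|}h\|_{L^2},\qquad\|h\|_1^2=\|h\|_0^2+\|h'\|_0^2,\\
\|h\|_*^2=\int_\R e^{4\kappa|x|}(|h|^2+|h'|^2)dx.
\end{gather*}

\item For $A\ge2/\kappa$ and $R\ge0$ we define
\begin{gather*}
\zeta_R(x)=\exp\frac{R-\big||x|-R\big|}A,\qquad\varphi_R(x)=\int_0^x\zeta_R^2,\\
\|h\|_{[R]}^2=\int_\R\zeta_R^2(|h|^2+|h'|^2)dx.
\end{gather*}
Thus $\zeta_R=e^{|x|/A}$ on $[-R,R]$, and
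\begin{equation}\label{eq:weights}
\zeta_R\ge e^{-\kappa|x|/2},\qquad|\zeta_R'|\le\zeta_R/A,\qquad|\varphi_R|\le A\min\{e^{\kappa|x|},e^{2R/A}\}.
\end{equation}

\item $\Lambda^{-1}$ is the convolution with $\frac12e^{-|x|}$, and $\partial_xJ=\Lambda^{-1}-1$. Hence $\Lambda^{-1}$, $J$ and $\partial_xJ$ are bounded for the norms $\|e^{a|x|}h\|_{L^2}$ with $|a|<1$.
\end{enumerate}

\section{Linearization and modulation}\label{sec:lin}

We have $L_cQ_c'=0$ and $Q_c'$ has one zero. By Sturm--Liouville theory, $Q_c'$ spans $\ker L_c$ and $L_c$ has exactly one negative eigenvalue, which is simple. By the implicit function theorem in a weighted space of even functions, all $c$ near $c_0$ are admissible and $c\mapsto\cosh(3\kappa x)Q_c\in H^2$ is $C^1$. Also $Q_c^\alpha\lesssim e^{-3\kappa|x|}$. From \eqref{eq:Q} we get $L_cS_c=-\Lambda Q_c$, and so
\begin{equation}\label{eq:ker}
\cL Q'=0,\qquad\cL S=-Q',\qquad\la\cL h,\Lambda Q\ra=0\ \text{ for all }h\in H^1.
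\end{equation}

Let $\omega\in\R\setminus\{0\}$, and let $\phi\in H^1$ satisfy $\cL_c\phi=\im c\omega\phi$. Then
\[
y=(\im\omega)^{-1}\Lambda^{-1}H\phi=(\im\omega)^{-1}\big(\phi-\Lambda^{-1}(\rho\phi)\big)
\]
belongs to $H^1$ and satisfies $y'=\phi$ and $H\phi=\im\omega\Lambda y$. Hence $y\in H^3\cap C^3$ and
\begin{equation}\label{eq:ODE}
y'''-\im\omega y''-(1-\rho)y'+\im\omega y=0.
\end{equation}
Conversely, the derivative of a nonzero $H^3$ solution of \eqref{eq:ODE} is an eigenfunction. Equation \eqref{eq:ODE} is invariant under $y(x)\mapsto\overline{y(-x)}$.

Let $k$ be the unique real solution of $\omega=k(\gamma+k^2)/(1+k^2)$. At infinity, the characteristic polynomial of \eqref{eq:ODE} is
\begin{equation}\label{eq:char}
\mu^3-\im\omega\mu^2-\gamma\mu+\im\omega=(\mu-\im k)\big(\mu^2+\im(k-\omega)\mu-\omega/k\big).
\end{equation}
Its roots are $\im k$ and $\pm\nu-\frac\im2(k-\omega)$, where
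\[
k-\omega=\frac{(1-\gamma)k}{1+k^2},\qquad\nu^2=\gamma+\frac{(1-\gamma)k^2}{1+k^2}-\frac{(k-\omega)^2}4\ge\gamma,\qquad\nu>0 .
\]
Under \eqref{eq:f}, $\rho-1/c$ decays exponentially, and we can use the standard theory of Jost solutions, see \cite[Ch.~3, \S8]{CL} and \cite{PW}. There is a solution $y_\omega\sim e^{(\nu-\im(k-\omega)/2)x}$ as $x\to-\infty$. It is given by a Volterra equation, is holomorphic in $\omega$ near $\R$, and depends continuously on the coefficients. Every solution in $L^2(\R_-)$ is a multiple of $y_\omega$. In particular, $H^3$ solutions and their first three derivatives are $O(e^{-\sqrt\gamma|x|})$.

Let $\cN=\operatorname{Span}\{Q',S\}$. Let $\cE$ be the real span of the real and imaginary parts of the eigenfunctions of $\cL$ with eigenvalues in $\im\R\setminus\{0\}$. Then $\cL$ is a bijection of $\cE$. By \eqref{eq:ker} and Theorem \ref{thm:orb},
\begin{equation}\label{eq:E}
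\cE\perp\Lambda Q,\qquad\cN\perp L\cE,\qquad\la Le,e\ra>0\ \text{ for }e\in\cE\setminus\{0\}\text{ if }m'(c_0)>0.
\end{equation}

The next lemma takes care of the critical speeds.

\begin{lemma}\label{lem:zero}
If $f$ is convex on $[0,Q(0)]$ and $\int_\R S=0$, then $m'(c_0)>0$.
\end{lemma}
\begin{proof}
Integrating $Q'LS-SLQ'=-Q'\Lambda Q$ from $-\infty$ gives
\[
c_0(Q'S'-Q''S)=\tfrac12\big(Q^2-(Q')^2\big)=\frac{Q^2+2F(Q)}{2c_0}>0.
\]
So $S/Q'$ is strictly increasing on $\R_-$. Since $S$ is even and has integral zero, it changes sign exactly once on $\R_-$, from negative to positive, at a point $x_0$. The function $\Lambda Q=(Q+f(Q))/c_0$ is strictly increasing on $\R_-$. Therefore
\[
m'(c_0)=\la S,\Lambda Q\ra=2\int_{-\infty}^0S(x)\big(\Lambda Q(x)-\Lambda Q(x_0)\big)dx>0.\qedhere
\]
\end{proof}

Fix real $\psi_1,\psi_2\in C_c^\infty(\R)$ with $\la Q',\psi_1\ra=\la S,\psi_2\ra=1$ and $\la Q',\psi_2\ra=\la S,\psi_1\ra=0$. Set
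\[
\Pi h=h-\la h,\psi_1\ra Q'-\la h,\psi_2\ra S.
\]
Suppose that \eqref{eq:close} holds with $\epsilon$ small. The implicit function theorem gives $C^1$ functions $c(t),D(t)$ such that $v=u(\cdot+D)-Q_c$ is orthogonal to $\psi_1,\psi_2$ and \eqref{eq:as1} holds. We have $v\in C^0([0,\infty),H^1)\cap C^1([0,\infty),L^2)$. Its equation can be written in the two forms
\begin{align}
\dot v&=\dot Dv'-J(v+f(v))+\cF_v,\label{eq:v1}\\
\dot v&=\cL v+(\dot D-c)Q'-\dot cS+\cR,\label{eq:v2}
\end{align}
where
\begin{align*}
\cF_v&=-J\big(f(Q_c+v)-f(Q_c)-f(v)\big)+(\dot D-c)Q_c'-\dot cS_c,\\
\cR&=(\dot D-c_0)v'-J\big(f(Q_c+v)-f(Q_c)-f'(Q)v\big)\\
&\qquad+(\dot D-c)(Q_c'-Q')-\dot c(S_c-S).
\end{align*}

\begin{lemma}[Modulation]\label{lem:mod}
Set $\Gamma=|\dot D-c|+|\dot c|$. Then
\[
\Gamma+\|\cF_v\|_*\lesssim\|v\|_0,\qquad\|\dot v-\Pi\cL v\|_0\le o_\epsilon(1)\|v\|_1.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:f},
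\begin{align}
|f(Q_c+v)-f(Q_c)-f(v)|&\lesssim Q_c^\alpha|v|\lesssim e^{-3\kappa|x|}|v|,\label{eq:N1}\\
|f(Q_c+v)-f(Q_c)-f'(Q)v|&\lesssim\epsilon^\alpha|v|.\label{eq:N2}
\end{align}
Pair \eqref{eq:v2} with $\psi_j$, using $\la\dot v,\psi_j\ra=0$ and moving the derivatives onto $\psi_j$. This gives $\Gamma\lesssim\|v\|_0+o_\epsilon(1)\Gamma$, hence the bound on $\Gamma$. The bound on $\cF_v$ then follows from \eqref{eq:N1}. Applying $\Pi$ to \eqref{eq:v2} gives $\dot v-\Pi\cL v=\Pi\cR$, and $\|\cR\|_0\le o_\epsilon(1)\|v\|_1$ by \eqref{eq:N2}.
\end{proof}

\section{Main estimates}

In this section and in Sect.~\ref{sec:smooth} we assume
\begin{equation}\label{eq:H}
\Big(m'(c_0),\int_\R S\Big)\ne(0,0),\quad\text{and either }\cE=\{0\}\text{ or }m'(c_0)>0.
\end{equation}
Under the hypotheses of Theorem \ref{thm:main} this holds with $\cE=\{0\}$, by Theorem \ref{thm:noemb} and Lemma \ref{lem:zero}. The case $\cE\neq\{0\}$ is needed only for Theorem \ref{thm:nec}.

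We consider real solutions $r\in C^0([0,T],H^1)\cap C^1([0,T],L^2)$ of
\begin{equation}\label{eq:r}
\dot r=\dot Dr'-J(r+f(r))+\cF,\qquad\|r(t)\|_{H^1}\le\epsilon\le1,
\end{equation}
where $D\in C^1$ and $\cF\in C^0([0,T],H^1)$.

\begin{proposition}\label{prop:main}
For any $K_0>0$ there are $\epsilon_1,C>0$, independent of $T$, with the following property. Let $r$ satisfy \eqref{eq:r} with $\epsilon\le\epsilon_1$ and $|\dot D-c_0|\le\epsilon_1$. Suppose that $r(t)$ is orthogonal to $\psi_1$, $\psi_2$ and $L\cE$, and that for some $g\in L^2(0,T)$
\[
\|\cF\|_*\le K_0(\|r\|_0+g),\qquad\|\dot r-\Pi\cL r\|_0\le\epsilon_1\|r\|_1+K_0g.
\]
Then
\[
\int_0^T\|r\|_1^2dt\le C\epsilon^2+C\int_0^Tg^2dt.
\]
\end{proposition}

The proposition is a consequence of two lemmas, proved in Sects.~\ref{sec:virial} and \ref{sec:smooth}.

\begin{lemma}[Virial Identity]\label{lem:vir}
Let $A\ge2$ and let $\zeta>0$ be a bounded Lipschitz function with $|\zeta'|\le\zeta/A$. Let $\varphi$ be bounded with $\varphi'=\zeta^2$, and let $X\in C^1([0,T])$. Evaluate $\varphi$ and $\zeta$ at $x+D(t)-X(t)$. For $r$ as in \eqref{eq:r}, set $\mathcal I=\int\varphi\,(r^2+r'^2)dx$. Then
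\begin{equation}\label{eq:vir}
\dot{\mathcal I}=-\big(\dot X-\sigma(t)+O(A^{-1}+\epsilon^\alpha)\big)\int\zeta^2(r^2+r'^2)dx+2\int\varphi\,(r\cF+r'\cF')dx,
\end{equation}
where $\sigma(t)\in[-1/8,1]$ and the implicit constant depends only on $f$.
\end{lemma}

\begin{lemma}[Smoothing Inequality]\label{lem:smooth}
Fix $A\ge2/\kappa$. For every $\eta>0$ there are $R,K>0$ such that, for all $T>0$ and all $r\in C^0([0,T],H^1)\cap C^1([0,T],L^2)$ orthogonal to $\psi_1$, $\psi_2$ and $L\cE$,
\[
\int_0^T\|r\|_0^2dt\le\eta\int_0^T\|r\|_{[R]}^2dt+K\int_0^T\|\dot r-\Pi\cL r\|_0^2dt+K\sup_{[0,T]}\|r\|_0^2.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Apply Lemma \ref{lem:vir} with $X=D$ and $\varphi=\varphi_R$. Fix $A\geq 2/\kappa$ so large, and take $\epsilon_1$ so small, that the bracket in \eqref{eq:vir} is at least $(c_0-1)/2$. By \eqref{eq:weights}, $|\mathcal I|\le Ae^{2R/A}\epsilon^2$, and the last term of \eqref{eq:vir} is at most $2A\|r\|_1\|\cF\|_*$. Since $\|r\|_1\le\|r\|_{[R]}$, integration in time and Young's inequality give
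\[
\int_0^T\|r\|_{[R]}^2dt\le C_1\Big(e^{2R/A}\epsilon^2+\int_0^T(\|r\|_0^2+g^2)dt\Big).
\]
The point is that $C_1$ does not depend on $R$. Take $R,K$ from Lemma \ref{lem:smooth} with $\eta=1/(4C_1)$. Then
\[
\int_0^T\|r\|_{[R]}^2dt\le\Big(\frac14+2C_1K\epsilon_1^2\Big)\int_0^T\|r\|_{[R]}^2dt+C\epsilon^2+C\int_0^Tg^2dt.
\]
It remains to decrease $\epsilon_1$ so that $2C_1K\epsilon_1^2\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $1+2\beta<c_0$. By Lemma \ref{lem:mod}, Proposition \ref{prop:main} applies to $r=v$ with $g=0$. Hence
\begin{equation}\label{eq:loc}
\int_0^\infty\|v\|_1^2dt\lesssim\epsilon^2.
\end{equation}
For $r=v$ and any bounded $\varphi$, the last term of \eqref{eq:vir} is $O(\|\varphi\|_{L^\infty}\|v\|_1^2)$. From now on we take $A$ large and $\epsilon_0$ small, so that the term $O(A^{-1}+\epsilon^\alpha)$ in \eqref{eq:vir} is at most $\beta/2$ in modulus.

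Choose $X=D$, $\zeta(x)=e^{-|x-y|/A}$ and $|\varphi|\le A$. Integrating \eqref{eq:vir} and using \eqref{eq:loc} gives \eqref{eq:as2}.

Next choose $\varphi(x)=\int_{-\infty}^xe^{-2|s|/A}ds$ and $X(t)=X_0+(1+\beta/2)t$. Then $\dot{\mathcal I}\le C\|v\|_1^2$. For large $t$ we have $X(t)\le(1+\beta)t$, and $\varphi\ge A/2$ on $\R_+$. So, for every $t_0$,
\[
\frac A2\limsup_{t\to+\infty}\|u(t)-Q_{c(t)}(\cdot-D(t))\|^2_{H^1(x>(1+\beta)t)}\le\mathcal I(t_0)+C\int_{t_0}^\infty\|v\|_1^2dt.
\]
Let $X_0\to+\infty$, so that $\mathcal I(t_0)\to0$, and then let $t_0\to+\infty$. This proves \eqref{eq:as3} on the right. On the left choose $\varphi(x)=-\int_x^\infty e^{-2|s|/A}ds$ and $X(t)=-X_0-(1/8+\beta/2)t$. Then $-\mathcal I\ge0$ and $-\dot{\mathcal I}\le C\|v\|_1^2$, and the same argument applies.

Since $D(t)-(1+\beta)t\to+\infty$, \eqref{eq:as3} gives $\|v(t)\|_1\to0$. In particular $\dot D-c\to0$. The computation proving Lemma \ref{lem:vir}, with $\varphi=1$, gives
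\[
\frac d{dt}M(v)=\int(v\cF_v+v'\cF_v')dx=O(\|v\|_1^2),
\]
so $M(v(t))$ converges. From $M(u)=m(c)+\la v,\Lambda Q_c\ra+M(v)$ we see that $m(c(t))$ converges. The set of limit points of $c(t)$ is thus an interval on which $m$ is constant. Under the stated hypothesis it is a point. The last claim of the theorem follows from Theorem \ref{thm:orb}.
\end{proof}

\section{The virial identity: proof of Lemma \ref{lem:vir}}\label{sec:virial}

Translate $r$ and $\cF$ by $D(t)$, keeping their names. The equation becomes $\dot r=-Jh+\cF$ with $h=r+f(r)$, so $r\in C^1([0,T],H^1)$. The weights are now evaluated at $x-X(t)$. Since $(Jh)'=\Lambda^{-1}h-h$,
\[
rJh+r'(Jh)'=\Big(r\Lambda^{-1}h-\frac{r^2}2-F(r)\Big)'.
\]
Therefore
\begin{align*}
\dot{\mathcal I}={}&-\dot X\int\zeta^2(r^2+r'^2)dx+\int\zeta^2\big(2r\Lambda^{-1}h-r^2-2F(r)\big)dx\\
&+2\int\varphi\,(r\cF+r'\cF')dx.
\end{align*}
The kernel of $\zeta\Lambda^{-1}\zeta^{-1}-\Lambda^{-1}$ is bounded by $\frac12e^{-|x-y|}(e^{|x-y|/A}-1)$. So this operator has norm at most $1/(A-1)$ on $L^2$. Also $|f(r)|\lesssim\epsilon^\alpha|r|$ and $|F(r)|\lesssim\epsilon^\alpha r^2$. With $\xi=\zeta r$, the second integral is therefore
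\[
\la(2\Lambda^{-1}-1)\xi,\xi\ra+O(A^{-1}+\epsilon^\alpha)\|\xi\|_{L^2}^2.
\]
By Plancherel's theorem, $\la(2\Lambda^{-1}-1)\xi,\xi\ra=\sigma\|\xi\|_{H^1}^2$, where $\sigma$ is an average of
\[
\frac{1-k^2}{(1+k^2)^2}\in\Big[-\frac18,1\Big].
\]
Finally, $\|\xi\|_{H^1}^2=(1+O(A^{-1}))\int\zeta^2(r^2+r'^2)dx$. \qed

\section{Kato smoothing: proof of Lemma \ref{lem:smooth}}\label{sec:smooth}

We start with a resolvent estimate. Here $\cN$ and $\cE$ are complexified.

\begin{lemma}\label{lem:res}
For every $\eta>0$ there are $R,K>0$ such that, for all $\tau\in\R$ and all $\phi\in H^1(\R,\mathbb C)$ orthogonal to $\psi_1$, $\psi_2$ and $L\cE$,
\begin{equation}\label{eq:res}
\|\phi\|_0^2\le\eta\|\phi\|_{[R]}^2+K\|\im\tau\phi-\Pi\cL\phi\|_0^2.
\end{equation}
\end{lemma}
\begin{proof}
Suppose that \eqref{eq:res} fails for $R=K=n$, for every $n$. We obtain $\tau_n$ and $\phi_n$, satisfying the orthogonality conditions, with
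\[
\|\phi_n\|_0=1,\qquad\|\phi_n\|^2_{[n]}\le1/\eta,\qquad\|\im\tau_n\phi_n-\Pi\cL\phi_n\|_0\to0.
\]
Since $\cL h=c_0h'-J((1+f'(Q))h)$, we have $\|\Pi\cL h\|_0\lesssim\|h\|_1$. So the $\tau_n$ are bounded. By \eqref{eq:weights} and Rellich's theorem, along a subsequence $\tau_n\to\tau$ and $\phi_n\to\phi$, strongly for $\|\cdot\|_0$ and weakly for $\|\cdot\|_1$. Then $\|\phi\|_0=1$, the orthogonality conditions hold for $\phi$, and $\Pi\cL\phi=\im\tau\phi$. In particular $(\cL-\im\tau)\phi\in\cN$. Since $\zeta_n=e^{|x|/A}$ on $[-n,n]$, both $e^{|x|/A}\phi$ and $e^{|x|/A}\phi'$ are in $L^2$.

If $\tau\ne0$, then $\cL-\im\tau$ is invertible on $\cN$ by \eqref{eq:ker}. So $\phi=\chi+e$ with $\chi\in\cN$ and $e\in\ker(\cL-\im\tau)\subseteq\cE$. By \eqref{eq:E}, $0=\la\phi,Le\ra=\la e,Le\ra$. By \eqref{eq:H} this forces $e=0$.

If $\tau=0$, write $\cL\phi=a_1Q'+a_2S$. Pairing with $\Lambda Q$ gives $a_2m'(c_0)=0$. The function $\cL\phi$ is the derivative of a function in $W^{1,1}(\R)$, so integrating gives $a_2\int S=0$. By \eqref{eq:H}, $a_2=0$. Then $\phi+a_1S\in\ker\cL=\operatorname{Span}\{Q'\}$.

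In both cases $\phi\in\cN$. Since $\phi$ is orthogonal to $\psi_1$ and $\psi_2$, we get $\phi=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Let $\theta(t)=\min\{1,t,T-t\}$ on $[0,T]$, and $\theta=0$ elsewhere. Apply \eqref{eq:res} to the Fourier transform in time of $\theta r$ and integrate in $\tau$. All the norms are Hilbertian, so Plancherel's theorem gives
\[
\int\|\theta r\|_0^2dt\le\eta\int\|\theta r\|_{[R]}^2dt+K\int\|\theta(\dot r-\Pi\cL r)+\dot\theta r\|_0^2dt.
\]
In $[0,T]$, the functions $1-\theta$ and $\dot\theta$ are bounded by $1$ and vanish outside a set of measure at most $2$. The lemma follows, with a larger $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:noemb}}

Suppose that $\omega\in\R\setminus\{0\}$ and that $y\in H^3\setminus\{0\}$ solves \eqref{eq:ODE}. Set
\[
w=y-y'',\qquad d=|y|^2-|y'|^2,\qquad b=\frac2\omega\Im(\bar yy'),\qquad q=Q_c'.
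\]
Equation \eqref{eq:ODE} reads $w'=\rho y'+\im\omega w$, or equivalently $y'''=(1-\rho)y'-\im\omega w$. We have $d'=2\Re(\bar y'w)$. Since $y$, $y'$ and $y''$ vanish at infinity, we obtain
\begin{equation}\label{eq:id}
(|w|^2)'=\rho d',\qquad\Im(\bar y'y'')=-\frac\omega2d.
\end{equation}
Convexity enters through the following lemma.

\begin{lemma}\label{lem:d}
We have $d\ge0$ on $\R$.
\end{lemma}
\begin{proof}
On $\R_-$ the function $\rho$ is continuous, nondecreasing and at least $1/c$. By \eqref{eq:id} and an integration by parts in the sense of Stieltjes, for $x\le0$,
\[
d(x)=\int_{-\infty}^x\frac{(|w|^2)'}\rho\,ds=\frac{|w(x)|^2}{\rho(x)}+\int_{-\infty}^x|w|^2\,{\rm d}\Big(-\frac1\rho\Big)\ge0.
\]
For $x\ge0$, apply this to $\overline{y(-x)}$.
\end{proof}

\begin{lemma}\label{lem:b}
We have $b<0$ on $\R\setminus\{0\}$.
\end{lemma}
\begin{proof}
Replacing $y$ by $\overline{y(-x)}$ replaces $b$ by $b(-x)$, so we work on $\R_-$. We have
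\[
\frac\omega2b''=\Im(\bar y'y'')+\Im(\bar yy''')=-\frac\omega2d+(1-\rho)\frac\omega2b-\omega\Re(\bar yw),
\]
that is, $Hb=d+2\Re(\bar yw)$. Set
\[
G=2\Re\big(\bar y(y-y')\big)=|y-y'|^2+d.
\]
Then $G\ge0$ by Lemma \ref{lem:d}. Moreover $G+G'=2\Re(\bar yw)+2\Re(\bar yy')-2|y'|^2$, and hence
\begin{equation}\label{eq:Hb}
Hb=|y-y'|^2+G+G'.
\end{equation}
Multiply \eqref{eq:Hb} by $q$, use $Hq=0$ and integrate by parts:
\[
(q'b-qb')(x)=q(x)G(x)+\int_{-\infty}^x\big(q|y-y'|^2+(q-q')G\big)ds.
\]
On $\R_-$ we have $q>0$ and $(e^x(q-q'))'=e^x\rho q>0$, so that $q-q'>0$. The right hand side is therefore nonnegative, and $b/q$ is nonincreasing on $\R_-$.

It remains to show that $b<0$ near $-\infty$. The coefficients of \eqref{eq:ODE} converge at infinity, and the roots of \eqref{eq:char} have distinct real parts. By the Poincar\'e--Perron theorem \cite[Ch.~X]{Ha}, there is a root $\mu$ such that $y'/y\to\mu$ and $y''/y\to\mu^2$ as $x\to-\infty$. If $\mu=\im k$, the second identity in \eqref{eq:id} gives $2k^3+\omega(1-k^2)=0$. This means $k^4+(3-\gamma)k^2+\gamma=0$, which is impossible. So $\Im\mu=-(k-\omega)/2$, and
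\[
\frac b{|y|^2}\longrightarrow-\frac{k-\omega}\omega=-\frac{1-\gamma}{\gamma+k^2}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noemb}]
Let $\phi=y'$, so that $H\phi=\im\omega(y-y'')$. By \eqref{eq:id} and Lemmas \ref{lem:d} and \ref{lem:b},
\[
\la H\phi,\phi\ra=\omega\int\big(\Im(\bar yy')+\Im(\bar y'y'')\big)dx=\frac{\omega^2}2\int(b-d)dx<0.
\]
On the other hand $\la H\phi,\bar\phi\ra=\im\omega\int(y-y'')y'dx=0$. Hence, for $(a_1,a_2)\in\mathbb C^2\setminus\{0\}$,
\[
\la H(a_1\phi+a_2\bar\phi),a_1\phi+a_2\bar\phi\ra=(|a_1|^2+|a_2|^2)\la H\phi,\phi\ra<0.
\]
So $H$ is negative definite on a space of dimension two. But $H$ has only one negative eigenvalue, and it is simple.
\end{proof}

\begin{remark}
For gKdV no convexity is needed. There $H=-\partial_x^2+c-f'(Q_c)$, and the equation for $y$ is $Hy'=\im\omega y$. The same computations give
\[
\Im(\bar y'y'')=-\frac\omega2|y|^2,\qquad Hb=3|y|^2,\qquad\la H\phi,\phi\ra=\frac{\omega^2}2\int b\,dx.
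\]
The characteristic roots are $\im k$ and $\pm(c+\frac34k^2)^{1/2}-\frac\im2k$, with $\omega=k(c+k^2)$. As above, $b<0$. So no soliton of gKdV has a nonzero embedded eigenvalue, for any $f\in C^1$ with $f(0)=f'(0)=0$.
\end{remark}

\section{Proof of Theorem \ref{thm:emb}}

As $c\to4$ the soliton develops a long plateau at height $1$. On it, linear waves have group velocities up to $11/2$. They can therefore travel in both directions relative to the soliton and be trapped.

For $1<c<4$, the function $Y=Q_c^{-4}$ solves $cY'^2=16\big((c-1)Y^2-6Y+3\big)$. This gives
\[
Q_c=(Y_0+Y_1\cosh\lambda x)^{-1/4},\quad\lambda=4\sqrt\gamma,\quad Y_0=\frac3{c-1},\quad Y_1=\frac{\sqrt{3(4-c)}}{c-1}.
\]
Thus $Q_c<1$, and $sf(s)-2F(s)=12s^6(1-s^4)>0$ on $(0,1)$.

For $c$ near $4$ we use the parameter $\ell=\lambda^{-1}\log(2/Y_1)$. It increases to $+\infty$ as $c\uparrow4$, and both $4-c$ and $dc/d\ell$ are $O(e^{-2\lambda\ell})$. Set
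\[
U_\ell(x)=Q_c(x-\ell)=\big(Y_0+e^{-\lambda x}+e^{\lambda(x-2\ell)}\big)^{-1/4},\qquad U_\infty(x)=\big(1+e^{-2\sqrt3x}\big)^{-1/4}.
\]
For $x\le\ell$ we have $|\partial_\ell U_\ell|+|\partial_\ell U_\ell'|\lesssim e^{-\ell}(1+|x|)U_\ell$. Since $m=\int_{-\infty}^\ell(U_\ell^2+U_\ell'^2)dx$, we get
\[
\frac{dm}{d\ell}=U_\ell(\ell)^2+O(\ell^2e^{-\ell})\longrightarrow1.
\]
So $m'(c)>0$ for $c$ near $4$.

Let $\rho_\ell=(1+f'(U_\ell))/c$, with $c=4$ when $\ell=\infty$. We have $\rho_\ell-1/c=O(e^x)$ on $\R_-$, uniformly in $\ell$, and
\begin{equation}\label{eq:rho}
\sup_{x\le\ell}|\rho_\ell-\rho_\infty|=O(e^{-\ell}),\qquad\rho_\infty+11=O(e^{-3x})\ \text{ on }\R_+.
\end{equation}
Let $y_{\omega,\ell}$ be the Jost solution of Sect.~\ref{sec:lin} for \eqref{eq:ODE} with $\rho=\rho_\ell$. Its Cauchy data at $x=0$ are continuous in $(\omega,\ell)$, up to $\ell=\infty$.

When $\rho=-11$, the function $e^{\im kx}$ solves \eqref{eq:ODE} if and only if
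\[
\omega=W(k):=\frac{k(12+k^2)}{1+k^2}.
\]
Since $W'(k)=(k^4-9k^2+12)/(1+k^2)^2$, on $\R_+$ the function $W$ has a local maximum $\omega_+$ followed by a local minimum $\omega_->0$. For $\omega\in(\omega_-,\omega_+)$ there are three simple roots $0<k_1<k_2<k_3$, analytic in $\omega$. For $y=y_{\omega,\ell}$, set
\[
a_j(x)=e^{-\im k_jx}\big(y''+(k_j-\omega)\im y'-(\omega/k_j)y\big).
\]
The vector $(e^{\im k_jx}a_j)_{j=1}^3$ is obtained from $(y,\im y',y'')$ by an invertible \emph{real} matrix. By \eqref{eq:char}, with $12$ in place of $\gamma$,
\begin{equation}\label{eq:aj}
a_j'=-(\rho_\ell+11)e^{-\im k_jx}y'.
\end{equation}

\begin{lemma}\label{lem:phase}
There is a compact interval $I\subset(\omega_-,\omega_+)$ such that:
\begin{description}
\item[a] $(k_3-k_2)/(k_2-k_1)$ takes different values at the endpoints of $I$;
\item[b] for $\omega\in I$ and large $\ell$ we have $a_j(\ell)=|a_j(\ell)|e^{\im\theta_j(\omega,\ell)}\neq0$, with $\theta_j$ continuous and bounded, for $j=1,2,3$.
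\end{description}
\end{lemma}
\begin{proof}
Equation \eqref{eq:aj} is a linear system for $(a_j)$ with coefficients $O(|\rho_\ell+11|)$. By \eqref{eq:rho} these are bounded in $L^1(0,\ell)$, and $\|\rho_\ell-\rho_\infty\|_{L^1(0,\ell)}\to0$. By Gronwall's inequality, $a_j(\ell)\to a(k_j(\omega))$ as $\ell\to\infty$, locally uniformly in $\omega$, where
\[
a(k)=-\int_\R(\rho_\infty+11)e^{-\im kx}\,y'_{W(k),\infty}(x)\,dx.
\]
For the same reason, the three limits are not all zero.

The set $\mathcal K=\{k>0:W(k)\in[\omega_-,\omega_+]\}$ is a compact interval. For complex $k$ near $\mathcal K$, the characteristic roots for $\rho=-11$ and $\omega=W(k)$ are close to $\im\R$. So $y'_{W(k),\infty}=O(e^x)$ on $\R_+$, and by \eqref{eq:rho} the function $a$ is holomorphic near $\mathcal K$. It is not identically zero, so it has finitely many zeros in $\mathcal K$. Claim \textbf{b} holds on any $I$ on which none of the $a(k_j(\omega))$ vanishes.

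The ratio in Claim \textbf{a} is analytic in $\omega$. It tends to $0$ at $\omega_-$ and to $+\infty$ at $\omega_+$, so it is not constant on any interval. Hence we can satisfy both claims.
\end{proof}

Set $\Theta_j=(k_{j+1}-k_j)\ell+\theta_{j+1}-\theta_j$ for $j=1,2$. Choose positive integers $n_1,n_2$ with $n_2/n_1$ strictly between the two values in Lemma \ref{lem:phase}\textbf{a}. Fix a large $N$ and, for a large integer $n$, consider the rectangle $I\times[n/N,Nn]$ in the $(\omega,\ell)$ plane.

The function $\Theta_1-\pi nn_1$ is negative on the side $\ell=n/N$ and positive on the side $\ell=Nn$. The function
\[
n_1\Theta_2-n_2\Theta_1=\ell\big(n_1(k_3-k_2)-n_2(k_2-k_1)\big)+O(1)
\]
has opposite signs on the other two sides. By the Poincar\'e--Miranda theorem the two functions have a common zero $(\omega_n,\ell_n)$ in the rectangle.

At this point $\Theta_1,\Theta_2\in\pi\mathbb Z$, so the three numbers $e^{\im k_j\ell}a_j(\ell)$ have the same argument modulo $\pi$. After multiplying $y$ by a constant, $y(\ell)$, $\im y'(\ell)$ and $y''(\ell)$ are real. Since $\rho_\ell$ is even about $x=\ell$, uniqueness for \eqref{eq:ODE} gives $y(\ell+x)=\overline{y(\ell-x)}$. So $y$ decays exponentially in both directions, and $y'(\cdot+\ell)$ is an eigenfunction of $\cL_c$ with eigenvalue $\im c\omega_n\neq0$. Since $\ell_n\to\infty$, the theorem follows. \qed

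\section{Proof of Theorem \ref{thm:nec}}

\begin{lemma}
The space $\cE$ has finite dimension.
\end{lemma}
\begin{proof}
Let $\cL\phi=\im\tau\phi$ with $\tau\in\R$. The real and imaginary parts of $e^{\im\tau t}\phi$ solve $\dot r=c_0r'-Jr+\cF$, where $\cF=-J(f'(Q)r)$ satisfies $\|\cF\|_*\lesssim\|r\|_0$. Apply Lemma \ref{lem:vir} to both, without the term $f(r)$ and with $X=D=c_0t$ and $\varphi=\varphi_0$. The sum of the two functionals is constant in time. So $\|\phi\|_1^2\lesssim\|\phi\|_1\|\phi\|_0$, and $|\tau|\|\phi\|_0=\|\cL\phi\|_0\lesssim\|\phi\|_0$. The imaginary eigenvalues are therefore bounded.

For $\omega\neq0$, the number $\im c_0\omega$ is an eigenvalue exactly when $y_\omega(x)$ and $\overline{y_\omega(-x)}$ are proportional, and then the eigenspace has dimension one. This condition is the vanishing of a real analytic function of $\omega\in\R$. A bounded set of such zeros is finite.
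\end{proof}

Since $\cN\cap\cE=\{0\}$, we may choose $\psi_1,\psi_2$ orthogonal to $\cE$. By \eqref{eq:E} there is a basis $(e_j)$ of $\cE$ with $\la Le_i,e_j\ra=\delta_{ij}$. Set $Ph=\sum_j\la h,Le_j\ra e_j$. We have $\la\cL g,Lh\ra=-\la Lg,\cL h\ra$. So $P$ commutes with $\cL$, and the matrix of $\cL$ in the basis $(e_j)$ is antisymmetric. In particular, for real $h$,
\begin{equation}\label{eq:skew}
\la PJh,h\ra=-\sum_j\la h,\cL e_j\ra\la e_j,h\ra=0.
\end{equation}
Also $P\cN=\{0\}$ by \eqref{eq:E}.

Take $u(0)=Q+\delta e_1$ with $\delta>0$ small. By Theorem \ref{thm:orb}, \eqref{eq:close} holds with $\epsilon\lesssim\delta$, and $v(0)=\delta e_1$. Write
\[
z=Pv,\qquad r=v-z,\qquad|z|=\la Lz,z\ra^{1/2},\qquad Z=\int_0^\infty|z|^2dt.
\]
Then $r$ is orthogonal to $\psi_1$, $\psi_2$ and $L\cE$, and $|z|+\|r\|_0\simeq\|v\|_0\lesssim\delta$.

\begin{lemma}\label{lem:r}
We have $\Gamma+|c-c_0|\lesssim\|r\|_0+\delta^2$ and $\int_0^\infty\|r\|_1^2dt\lesssim\delta^2(1+Z)$.
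\end{lemma}
\begin{proof}
Since $\cE\perp\Lambda Q$, the conservation of $M$ gives $m(c)-m(c_0)=-\la r,\Lambda Q\ra+O(\delta^2)$. This bounds $|c-c_0|$.

Since $\alpha=1$, the function $S_c=-L_c^{-1}\Lambda Q_c$ is Lipschitz in $c$. With Lemma \ref{lem:mod} and \eqref{eq:N2} this gives
\[
\|\cR\|_0\lesssim\delta\|v\|_1,\qquad|P\cR|+|\la\cR,\psi_j\ra|\lesssim\delta\|v\|_0.
\]
Pairing \eqref{eq:v2} with $\psi_j$ and using $\la\cL z,\psi_j\ra=0$, we get $\Gamma\lesssim\|r\|_0+\delta|z|$. This proves the first claim.

From \eqref{eq:v2} we also get
\begin{equation}\label{eq:z}
\dot z=\cL z+P\cR,\qquad\dot r-\Pi\cL r=\Pi(1-P)\cR.
\end{equation}
Hence $\|\dot r-\Pi\cL r\|_0\lesssim\delta\|r\|_1+\delta|z|$. By \eqref{eq:v1} and \eqref{eq:z}, $r$ solves \eqref{eq:r} with
\begin{align*}
\cF={}&-J\big(f(Q_c+r)-f(Q_c)-f(r)\big)-J\big(f(Q_c+r+z)-f(Q_c+r)-f'(Q)z\big)\\
&+(\dot D-c_0)z'+(\dot D-c)Q_c'-\dot cS_c-P\cR.
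\end{align*}
The first bracket is bounded as in \eqref{eq:N1}. The second is pointwise $O(\delta|z(t,x)|)$, and $z$ decays exponentially. Thus $\|\cF\|_*\lesssim\|r\|_0+\delta|z|$. Proposition \ref{prop:main}, with $g=\delta|z|$, gives the second claim.
\end{proof}

\begin{lemma}\label{lem:Z}
There is $Z_0>0$ such that $Z\ge Z_0$ for all small $\delta$.
\end{lemma}
\begin{proof}
We may assume $Z\le1$. Set $N(h)=f(Q+h)-f(Q)-f'(Q)h$. Pointwise,
\[
|f(Q_c+v)-f(Q_c)-f'(Q)v-N(z)|\lesssim|c-c_0||v|+(|v|+|r|)|r|.
\]
The other terms of $\cR$ contribute $O((\Gamma+|c-c_0|)\|v\|_0)$ to $P\cR$. By \eqref{eq:z} and Lemma \ref{lem:r},
\[
\dot z=PJ\big(Lz-N(z)\big)+O\big((\|r\|_0+\delta^2)\|v\|_0\big).
\]
Consider
\[
\mathcal H(z)=\frac12\la Lz,z\ra-\int_0^1\la N(sz),z\ra\,ds\simeq|z|^2,
\]
whose gradient is $Lz-N(z)$. By \eqref{eq:skew} the main term does not contribute to its derivative, so
\[
\Big|\frac d{dt}\mathcal H(z)\Big|\lesssim|z|(|z|+\|r\|_0)(\|r\|_0+\delta^2).
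\]
By $|z|\lesssim\delta$, Lemma \ref{lem:r} and the Cauchy--Schwarz inequality, the integral of the right hand side over $\R_+$ is $O(\delta^2(\sqrt Z+\delta))$. Since $Z<\infty$, we have $\liminf_{t\to+\infty}\mathcal H(z(t))=0$. Hence
\[
\delta^2\lesssim\mathcal H(z(0))\lesssim\delta^2(\sqrt Z+\delta),
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
By Lemma \ref{lem:Z}, $\int_0^\infty\|v\|_0^2dt\gtrsim Z_0$. Let $\tilde v=u(\cdot+\tilde D)-Q_{\tilde c}$. It suffices to show that $\|v\|_0\lesssim\|\tilde v\|_0$ at each time, and then to take $a=\kappa$ and $\varepsilon_0$ small.

We may assume $\|\tilde v\|_0\le\|v\|_0$. Then $\|Q_c(\cdot+\tilde D-D)-Q_{\tilde c}\|_0\lesssim\delta$, so $|D-\tilde D|$ is small when $\delta$ and $\varepsilon_0$ are small. We have
\[
v=\tilde v(\cdot+D-\tilde D)+Q_{\tilde c}(\cdot+D-\tilde D)-Q_c.
\]
Pairing with $\psi_1$ and $\psi_2$ gives $|D-\tilde D|+|c-\tilde c|\lesssim\|\tilde v\|_0$. The same identity then yields $\|v\|_0\lesssim\|\tilde v\|_0$.
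\end{proof}

\end{document}
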